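\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SOS}{\mathsf{SOS}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Unbiased Reweightings and Simple SDP Roundings\\ for Cubic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main results of Hsieh, Kothari, Pesenti and Trevisan on maximizing a cubic form over the hypercube or the unit sphere. These results say that the degree-$O(k)$ sum-of-squares relaxation can be rounded at a loss of $O(\sqrt{n/k})$, and that an SDP of size $2^{O(k)}\mathrm{poly}(n)$ achieves and certifies the same ratio.

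Our rounding reweights the SDP solution by a product of $k$ squares of affine functions, which do not depend on the objective. Its analysis consists of expanding one square and is the same on both domains. It needs no anti-concentration, no H\"older inequality for pseudo-distributions and no estimate of a high moment. It is also deterministic, and lowers the required degree from $6k$ to $2k+2$. For the small SDP, we show that a mixture of degree-$2$ relaxations, indexed by a hitting set, is enough.
\end{abstract}

\section{Introduction}

This paper is about \emph{cubic optimization}: given a homogeneous polynomial of degree three, approximate its maximum over the hypercube $\pmo^n$ or the unit sphere $\calS^{n-1}$. We want both a good solution and a \emph{certificate} that no solution is much better. Rounding a semidefinite programming (SDP) relaxation provides the two together.

For bilinear forms this is classical. A singular value decomposition solves the problem on the sphere, and Grothendieck's inequality gives a constant-factor rounding on the hypercube~\cite{AN06}. For cubic forms, the ratio $O(\sqrt{n/\log n})$ was reached in polynomial time by Khot and Naor~\cite{KN08} on the hypercube, with a randomized algorithm that gives no certificate, and by So~\cite{So11} on the sphere. Bhattiprolu et al.~\cite{BGG17} used weak decoupling to show that degree-$O(k)$ sum-of-squares (SoS) has integrality gap $O(\sqrt{n/k})$ on the sphere. Hsieh, Kothari, Pesenti and Trevisan~\cite{HKPT24} obtained this bound on both domains, with a rounding algorithm, and then reduced the size of the SDP from $n^{O(k)}$ to $2^{O(k)}n^{O(1)}$.

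The simplest earlier analysis of the SoS relaxation that we know is the recent one of Jeronimo, Wu and Xu~\cite{JWX26}. It relies on rotation invariance and applies to the sphere. On the hypercube we know of no proof other than the original.

\subsection{Our results}

We reprove both main theorems of~\cite{HKPT24}. As in that paper, cubic forms on the hypercube are multilinear.

\begin{theorem}[Informal, see Theorems~\ref{thm:cube} and~\ref{thm:sphere}]\label{thm:main-sos}
Let $1\le k\le n$. On the hypercube and on the sphere, any solution of the canonical degree-$(2k+2)$ SoS relaxation of cubic optimization can be rounded deterministically in time $n^{O(k)}$, losing a factor $O(\sqrt{n/k})$.
\end{theorem}

The statements in~\cite{HKPT24} assume degree $6k\ge 2k+2$ and allow randomness, so they follow. For trilinear forms, our bounds on the integrality gap are $K_G\sqrt{\lceil n/k\rceil}$ on the hypercube, where $K_G$ is Grothendieck's constant, and $\sqrt{1+(n-1)/k}$ on the sphere.

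\begin{theorem}[Informal, see Theorems~\ref{thm:cube-small} and~\ref{thm:sphere-small}]\label{thm:main-small}
Let $1\le k\le n$. On both domains, cubic optimization has an SDP relaxation that can be solved and rounded deterministically in time $2^{O(k)}n^{O(1)}$, losing a factor $O(\sqrt{n/k})$.
\end{theorem}

The choice $k=\Theta(\log n)$ gives a certified $O(\sqrt{n/\log n})$-approximation in polynomial time. Apart from the solvability of SDPs, we quote only two results: the algorithmic Grothendieck inequality and the existence of small $4$-wise independent sample spaces. The original proof uses both as well, and we need neither on the sphere. We do not revisit the application to Max-3SAT in~\cite{HKPT24}.

\paragraph{Comparison with earlier proofs.}
For a trilinear form $f$, both \cite{HKPT24} and~\cite{JWX26} pass through the high pseudo-moment $\pE f(h,y,z)^{2k}$ for a random vector $h$. One then has to show that this moment is large, and to get back from it to a first moment.

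In~\cite{HKPT24}, the first step uses H\"older's inequality for pseudo-distributions, an SoS proof of a lower bound on Rademacher moments (Gaussian moments on the sphere), and hypercontractivity to find a good $h$. The second step is a reweighting lemma with three cases. In~\cite{JWX26}, the first step uses the same H\"older inequality and the $2k$-th moments of the sphere, and the second uses an SoS proof for the $2k$-th power of a spectral bound. Our argument stays linear in $f$, so neither step arises.

For Theorem~\ref{thm:main-small}, the original proof bounds the $2k$-th moments of a hitting set, encodes them in a degree-$12$ SoS program with auxiliary variables, runs a binary search, and reweights twice. We keep only the hitting set.

\subsection{Technical overview}

\paragraph{Unbiased reweightings.}
Let $b$ be a symmetric random vector with identity covariance, and let $u$ be a unit vector. Then $\frac12(1+\ip{b,u})^2$ is a probability density with respect to the law of $b$, and under this density $b$ has mean exactly $u$. The density is also a square of degree two in $u$, so we can use it when $u$ is known only through a pseudo-distribution. Thus two degrees of SoS buy one unbiased estimate of a unit vector, and $2k$ degrees buy $k$ of them.

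On the hypercube, we cut $x$ into $k$ blocks of length $m=n/k$ and estimate each normalized block by a sign vector. The \emph{concatenation} of the estimates is a point of the hypercube with mean $x/\sqrt m$. On the sphere, we estimate $x$ itself $k$ times. The \emph{sum} of the estimates has mean $kx$ and length about $\sqrt{kn}$. In both cases, replacing $x$ by the estimate costs a factor about $\sqrt{n/k}$ and leaves a bilinear problem.

Reweighting is a standard operation~\cite{BKS17}, and the division into blocks already appears in~\cite{HKPT24}. Averaging against an SoS kernel that reproduces low-degree polynomials is the idea of the polynomial kernel method~\cite{Rez95,FF21,SL20}. A reproducing identity, with a kernel that is not a square, also appears in~\cite{JWX26}. Adding independent sparse estimates is Maurey's empirical method~\cite{Pis81}. Our contribution is the product kernel of Lemma~\ref{lem:unbiased} and the observation that it performs the entire rounding.

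\paragraph{Small SDPs from hitting sets.}
Our rounding turns an SoS solution into a random point $h$ together with a degree-$2$ pseudo-distribution over $(y,z)$. Such pairs are themselves the feasible solutions of an SDP. After rescaling, this SDP remains a relaxation when $h$ is confined to a hitting set.

The ingredients of this part are known. The hitting set for the hypercube is that of~\cite{HKPT24}. The one for the sphere is a variant of the coverings of He, Hu, Jiang and Li~\cite{HHJL23}. Enumerating a small set of vectors $h$ to bound a tensor norm is done in~\cite{HHJL23,GHJL23} and, for the ratio $O(\sqrt n)$, in~\cite[Appendix~A]{HKPT24}. What we point out is that this already gives all of Theorem~\ref{thm:main-small}.

\subsection{Organization of the paper}

Section~\ref{sec:prelims} collects standard material. Section~\ref{sec:rounding} proves the reweighting lemma and rounds the SoS relaxation on the hypercube. Section~\ref{sec:small} constructs the small SDP. Section~\ref{sec:sphere} treats the sphere. Appendix~\ref{sec:high} iterates the rounding for forms of higher degree.

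\section{Preliminaries}\label{sec:prelims}

The domain $D$ is either $\pmo^n$ or $\calS^{n-1}$. The objective is a nonzero trilinear form
\[
f(x,y,z)=\sum_{i,j,l=1}^n T_{ijl}\,x_iy_jz_l=\ip{x,q},\qquad\text{where } q_i=q_i(y,z)=\sum_{j,l=1}^nT_{ijl}\,y_jz_l,
\]
and $\OPT>0$ is its maximum over $D^3$. Section~\ref{sec:decoupling} reduces cubic forms to this case. We ignore the numerical error in solving SDPs and computing singular vectors, which affects only constant factors.

\subsection{Sum-of-squares SDPs}

The \emph{constraints} on a vector variable $x\in D$ are the polynomials $x_i^2-1$ on the hypercube, and the polynomial $\|x\|_2^2-1$ on the sphere. For even $\ell\ge2$, a \emph{degree-$\ell$ pseudo-distribution} $\mu$ over one or more such variables is a linear functional $\pE_\mu$ on polynomials of degree at most $\ell$ such that
\[
\pE_\mu1=1,\qquad \pE_\mu[p^2]\ge0\ \text{ if }\deg p\le \ell/2,\qquad \pE_\mu[cp]=0\ \text{ if $c$ is a constraint and }\deg p\le\ell-2.
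\]
The \emph{canonical degree-$\ell$ relaxation} maximizes $\pE_\mu f$ over all such $\mu$. It is an SDP of size $n^{O(\ell)}$, and its \emph{integrality gap} is its optimum divided by $\OPT$.

\paragraph{Reweighting.}
Let $w$ be the square of a polynomial of degree at most $k$, with $2k+2\le\ell$. On polynomials of degree at most $\ell-2k$, the functional $L(p)=\pE_\mu[wp]$ inherits the last two properties above. If $L(1)>0$, then $L/L(1)$ is therefore a pseudo-distribution of degree $\ell-2k$, called the \emph{reweighting} of $\mu$ by $w$.

If $L(1)=0$, then $L=0$. Indeed, for monomials $a,a'$ of degree at most $\ell/2-k$, the constraints give $0\le L(a^2)\le L(1)=0$, and then $L((a\pm a')^2)\ge0$ forces $L(aa')=0$.

\subsection{Basic rounding algorithms and sample spaces}

\begin{fact}[Bilinear rounding]\label{fact:bilinear}
There are an absolute constant $K$ and a deterministic polynomial-time algorithm that, given a matrix $M$ and a degree-$2$ pseudo-distribution $\nu$ over $(y,z)\in D^2$, finds $\ol y,\ol z\in D$ with
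\[
\ol y^\top M\ol z\ge \tfrac1K\,\pE_\nu[y^\top Mz].
\]
On the sphere one can take $K=1$. On the hypercube, such $\ol y,\ol z$ exist with $K_G<1.783$ in place of $K$.
\end{fact}

On the hypercube this is Grothendieck's inequality and its deterministic algorithmic version~\cite{AN06}. On the sphere, take top singular vectors of $M$, with singular value $\sigma$. The quadratic form $\frac\sigma2(\|y\|_2^2+\|z\|_2^2)-y^\top Mz$ is positive semidefinite, so $\pE_\nu[y^\top Mz]\le\sigma$.

\begin{fact}[$4$-wise independence~\cite{ABI86}]\label{fact:four}
One can construct in time $m^{O(1)}$ a multiset $B_m$ of $O(m^2)$ vectors in $\pmo^m$ such that the coordinates of a uniform element of $B_m$ are $4$-wise independent uniform signs.
\end{fact}

By adjoining the negative of each element, we assume $B_m=-B_m$.

\subsection{Decoupling}\label{sec:decoupling}

Every cubic form can be written as $g(x)=f(x,x,x)$ with $f$ symmetric and trilinear. The next lemma is standard~\cite{KN08,HLZ10}, and we include its proof.

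\begin{lemma}\label{lem:decoupling}
Let $f,g$ be as above, with $g$ multilinear if $D=\pmo^n$. Given $x,y,z\in D$ with $f(x,y,z)>0$, one can find $v\in D$ with $g(v)\ge\frac29f(x,y,z)$ in deterministic polynomial time.
\end{lemma}

\begin{proof}
For independent uniform signs $\varepsilon_1,\varepsilon_2,\varepsilon_3$, expanding gives
\[
\E\Big[\varepsilon_1\varepsilon_2\varepsilon_3\;g\Big(\frac{\varepsilon_1x+\varepsilon_2y+\varepsilon_3z}{3}\Big)\Big]=\frac6{27}f(x,y,z).
\]
Since $g$ is odd, one of the eight points $v=(\pm x\pm y\pm z)/3$ has $g(v)\ge\frac29f(x,y,z)>0$. This point lies in the convex hull of $D$. On the sphere, normalizing $v$ does not decrease $g$. On the hypercube, $g$ is affine in each coordinate, so the coordinates can be moved to $\pm1$ one at a time without decreasing $g$.
\end{proof}

Any upper bound on $f$ is an upper bound on $g$. Also, substituting $y=z=x$ turns a pseudo-distribution for $g$ into one for $f$ with the same degree and value. So the theorems below carry over to cubic forms at a further loss of $9/2$, which gives Theorems~\ref{thm:main-sos} and~\ref{thm:main-small}.

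\section{Rounding SoS relaxations over the hypercube}\label{sec:rounding}

\begin{theorem}\label{thm:cube}
Let $D=\pmo^n$, $1\le k\le n$ and $m=\lceil n/k\rceil$. The canonical degree-$(2k+2)$ relaxation has integrality gap at most $K_G\sqrt m$. Moreover, given a pseudo-distribution $\mu$ of this degree with $\SOS:=\pE_\mu f>0$, a deterministic $n^{O(k)}$-time algorithm finds $\ol x,\ol y,\ol z\in D$ with $f(\ol x,\ol y,\ol z)\ge\SOS/(K\sqrt m)$.
\end{theorem}

\subsection{An unbiased reweighting}

The following lemma holds on either domain. It produces actual random vectors $b_1,\dots,b_k$ that stand in for the formal unit vectors $u_1,\dots,u_k$.

\begin{lemma}\label{lem:unbiased}
Let $B=-B$ be a finite multiset in $\R^m$ with $\E_{\beta\sim B}[\beta\beta^\top]=I$. Let $u_1,\dots,u_k$ be linear functions of $x$ with values in $\R^m$, such that each $\|u_j\|_2^2-1$ is a linear combination of constraints. Let $\mu$ be a pseudo-distribution of degree $\ell\ge2k+2$. For $b=(b_1,\dots,b_k)\in B^k$, define
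\[
w_b=\prod_{j=1}^k\frac{(1+\ip{b_j,u_j})^2}{2},\qquad \pi(b)=\frac{\pE_\mu w_b}{|B|^k},
\]
and when $\pi(b)>0$ let $\mu_b$ be the reweighting of $\mu$ by $w_b$. Then:
\begin{enumerate}
\item[(a)] $\pi$ is a probability distribution on $B^k$;
\item[(b)] $\E_{b\sim\pi}\big[b_j\,\pE_{\mu_b}p\big]=\pE_\mu[u_j\,p]$ for every $j$ and every polynomial $p$ of degree at most $\ell-2k$;
\item[(c)] $\E_{b\sim\pi}\ip{b_i,b_j}=\pE_\mu\ip{u_i,u_j}$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The odd moments of $B$ vanish, so expanding the square gives two polynomial identities in $u\in\R^m$:
\[
\E_{\beta\sim B}\Big[\frac{(1+\ip{\beta,u})^2}2\Big]=\frac{1+\|u\|_2^2}2,
\qquad
\E_{\beta\sim B}\Big[\frac{(1+\ip{\beta,u})^2}2\,\beta\Big]=u.
\]
Put $N_t=(1+\|u_t\|_2^2)/2$. For uniform $b\in B^k$ the vectors $b_1,\dots,b_k$ are independent, and hence
\[
\E_b[w_b]=\prod_tN_t,\qquad
\E_b[w_b\,b_j]=u_j\prod_{t\ne j}N_t,\qquad
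\E_b[w_b\ip{b_i,b_j}]=\ip{u_i,u_j}\prod_{t\ne i,j}N_t.
\]
Multiply the middle identity by $p$, and apply $\pE_\mu$ to all three. Every degree is at most $\ell$. On the right, each factor $N_t$ can be deleted, because $N_t-1$ is a linear combination of constraints. On the left, $|B|^{-k}\,\pE_\mu[w_bp]$ equals $\pi(b)\,\pE_{\mu_b}p$ if $\pi(b)>0$, and equals $0$ otherwise. Since $w_b$ is a square, $\pi\ge0$, and the three identities become (a), (b) and~(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}

\begin{proof}
Append $km-n$ dummy coordinates to $x$. They are fixed to $1$ under $\mu$, have $q_i=0$, and are discarded from the output. Split $x$ and $q$ into $k$ blocks $x^{(j)}$ and $q^{(j)}$ of length $m$.

Apply Lemma~\ref{lem:unbiased} with $B=B_m$ and $u_j=x^{(j)}/\sqrt m$. This is allowed because $\|u_j\|_2^2-1$ is the average of $x_i^2-1$ over block $j$. Each $b\in B^k$ is a point of $\pmo^{km}$. Part~(b), applied to each coordinate with $p$ the matching entry of $q$, gives
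\begin{equation}\label{eq:cube}
\E_{b\sim\pi}\,\pE_{\mu_b}f(b,y,z)=\sum_{j=1}^k\E_{b\sim\pi}\ip{b_j,\pE_{\mu_b}q^{(j)}}=\sum_{j=1}^k\pE_\mu\ip{u_j,q^{(j)}}=\frac{\SOS}{\sqrt m}.
\end{equation}
The algorithm has two steps.
\begin{enumerate}
\item Choose $b\in\supp(\pi)$ maximizing $\pE_{\mu_b}f(b,y,z)$, and set $\ol x=b$.
\item Obtain $\ol y,\ol z$ by applying Fact~\ref{fact:bilinear} to $\mu_b$ and the bilinear form $f(\ol x,\cdot,\cdot)$.
\end{enumerate}
By~\eqref{eq:cube}, the maximum in step~1 is at least $\SOS/\sqrt m$. So $f(\ol x,\ol y,\ol z)\ge\SOS/(K\sqrt m)$ and $\OPT\ge\SOS/(K_G\sqrt m)$. There are $n^{O(k)}$ choices of $b$, and each takes time $n^{O(k)}$.
\end{proof}

\section{Small SDPs via hitting sets}\label{sec:small}

\begin{theorem}\label{thm:cube-small}
Let $D=\pmo^n$, $1\le k\le n$ and $m=\lceil n/k\rceil$. A deterministic $2^{O(k)}n^{O(1)}$-time algorithm computes the optimum $V$ of an SDP relaxation and rounds its solution to $\ol x,\ol y,\ol z\in D$ such that
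\[
\OPT\le V\le K\sqrt{3m}\cdot f(\ol x,\ol y,\ol z).
\]
\end{theorem}

Since $f(\ol x,\ol y,\ol z)\le\OPT$, both the certified bound $V$ and the value of the output are within a factor $O(\sqrt{n/k})$ of $\OPT$.

\subsection{The relaxation and its rounding}

The SDP maximizes the left-hand side of~\eqref{eq:cube} directly, over a shorter list of points. This subsection applies to both domains.

\begin{definition}
A finite set $H\subseteq D$ is a \emph{$\rho$-hitting set} if $\max_{x\in D}\ip{x,v}\le\rho\cdot\max_{h\in H}\ip{h,v}$ for every $v\in\R^n$.
\end{definition}

\begin{lemma}\label{lem:sdp}
Let $H$ be a $\rho$-hitting set. There is an SDP relaxation of size $|H|\,n^{O(1)}$, with optimum $V$, that can be solved and rounded deterministically in time $|H|\,n^{O(1)}$ to $\ol x,\ol y,\ol z\in D$ satisfying $\OPT\le V\le K\rho\cdot f(\ol x,\ol y,\ol z)$.
\end{lemma}

\begin{proof}
Consider the program
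\begin{equation}\label{eq:sdp}
V=\max\ \rho\sum_{h\in H}\pi(h)\,\pE_{\nu_h}f(h,y,z),
\end{equation}
where $\pi$ is a probability distribution on $H$ and each $\nu_h$ is a degree-$2$ pseudo-distribution over $(y,z)\in D^2$. Take as variables the moment matrices of the $\nu_h$, scaled by $\pi(h)$. Then~\eqref{eq:sdp} is an SDP with $|H|$ blocks of order $2n+1$, whose feasible region does not depend on $f$.

It is a relaxation. Indeed, let $x,y,z\in D$. By the hitting property, no hyperplane strictly separates $x/\rho$ from the convex hull of $H$, so $x=\rho\sum_h\pi(h)\,h$ for some $\pi$. Taking every $\nu_h$ to be the point mass at $(y,z)$ gives a feasible solution of value exactly $f(x,y,z)$. Hence $V\ge\OPT$.

An optimal $\pi$ can put all its mass on the best block, so the program can be solved one block at a time. To round, choose $h\in\supp(\pi)$ with $\pE_{\nu_h}f(h,y,z)\ge V/\rho$, set $\ol x=h$, and apply Fact~\ref{fact:bilinear} to $\nu_h$.
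\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube-small}}

\begin{proof}
By Lemma~\ref{lem:sdp}, it suffices to construct a $\sqrt{3m}$-hitting set of size $2^kn^{O(1)}$. We may assume $n=km$, since deleting coordinates preserves the hitting property. We use the set from~\cite{HKPT24},
\[
H=\big\{(\varepsilon_1\beta,\dots,\varepsilon_k\beta):\ \varepsilon\in\pmo^k,\ \beta\in B_m\big\}.
\]
For $a\in\R^m$ and uniform $\beta\in B_m$, the variable $Z=\ip{\beta,a}$ has $\E Z^2=\|a\|_2^2$ and $\E Z^4\le3\|a\|_2^4$. As in the usual fourth moment argument, the inequality $\E Z^2\le(\E|Z|)^{2/3}(\E Z^4)^{1/3}$ gives $\E|Z|\ge\|a\|_2/\sqrt3\ge\|a\|_1/\sqrt{3m}$. Now let $v\in\R^n$ have blocks $v^{(1)},\dots,v^{(k)}$. Choosing the best signs $\varepsilon$ for each $\beta$,
\[
\max_{h\in H}\ip{h,v}\ \ge\ \E_{\beta}\sum_{j=1}^k|\ip{\beta,v^{(j)}}|\ \ge\ \frac{\|v\|_1}{\sqrt{3m}}\ =\ \frac1{\sqrt{3m}}\max_{x\in D}\ip{x,v}.\qedhere
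\]
\end{proof}

\section{Optimization over the unit sphere}\label{sec:sphere}

\subsection{The canonical SoS relaxation}

\begin{theorem}\label{thm:sphere}
Let $D=\calS^{n-1}$, $k\ge1$ and $\gamma=\sqrt{1+(n-1)/k}$. The canonical degree-$(2k+2)$ relaxation has integrality gap at most $\gamma$. Moreover, given a pseudo-distribution $\mu$ of this degree with $\SOS:=\pE_\mu f>0$, a deterministic $n^{O(k)}$-time algorithm finds $\ol x,\ol y,\ol z\in D$ with $f(\ol x,\ol y,\ol z)\ge\SOS/\gamma$.
\end{theorem}

For $k\le n$ we have $\gamma\le\sqrt{2n/k}$.

\begin{proof}
Apply Lemma~\ref{lem:unbiased} with $B=\{\pm\sqrt n\,e_1,\dots,\pm\sqrt n\,e_n\}$ and $u_1=\dots=u_k=x$. Write $s_b=b_1+\dots+b_k$. Parts (b) and (c) give, respectively,
\[
\E_{b\sim\pi}\,\pE_{\mu_b}f(s_b,y,z)=k\cdot\SOS,\qquad
\E_{b\sim\pi}\|s_b\|_2^2=kn+k(k-1)=k^2\gamma^2.
\]
Let $R$ be the largest value of $\pE_{\mu_b}f(s_b/\|s_b\|_2,y,z)$ over $b\in\supp(\pi)$ with $s_b\ne0$. The first identity shows that such $b$ exist and that $R>0$. By Cauchy--Schwarz,
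\[
k\cdot\SOS\le R\cdot\E_{b\sim\pi}\|s_b\|_2\le R\cdot k\gamma.
\]
The algorithm finds a maximizing $b$ among the $(2n)^k$ candidates, sets $\ol x=s_b/\|s_b\|_2$, and applies Fact~\ref{fact:bilinear} to $\mu_b$. Its output has value at least $R\ge\SOS/\gamma$.
\end{proof}

\subsection{The small SDP}

\begin{theorem}\label{thm:sphere-small}
Let $D=\calS^{n-1}$, $1\le k\le n$ and $m=\lceil n/k\rceil$. A deterministic $2^{O(k)}n^{O(1)}$-time algorithm computes the optimum $V$ of an SDP relaxation and rounds its solution to $\ol x,\ol y,\ol z\in D$ such that
\[
\OPT\le V\le2\sqrt m\cdot f(\ol x,\ol y,\ol z).
\]
\end{theorem}

\begin{proof}
Partition the coordinates into $m$ blocks of size at most $k$. Let $H$ consist of the vectors $s/\|s\|_2$, where $s\in\mathbb Z^n$ is nonzero, is supported in a single block, and has $\|s\|_1\le2k$. Then $|H|\le m\,2^k\binom{3k}k\le m\,16^k$, and $H$ can be listed in time $2^{O(k)}n^{O(1)}$. By Lemma~\ref{lem:sdp} with $K=1$, it suffices to show that $H$ is a $2\sqrt m$-hitting set.

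Let $v\ne0$, and let $a$ be its restriction to the block where it has the largest Euclidean norm. Rescale so that $\|a\|_2=\sqrt k$. Then $\|v\|_2\le\sqrt{km}$. Round away from zero by setting $s_i=\sign(a_i)\lceil|a_i|\rceil$. We have $\|s\|_2\le\|a\|_2+\sqrt k=2\sqrt k$, so $\|s\|_1\le2k$ and $s/\|s\|_2\in H$. Finally, $\ip{s,v}\ge\|a\|_2^2=k$, and therefore
\[
\frac{\ip{s,v}}{\|s\|_2}\ge\frac{\sqrt k}2\ge\frac{\|v\|_2}{2\sqrt m}.\qedhere
\]
\end{proof}

\appendix
\section{Forms of higher degree}\label{sec:high}

Iterating the rounding gives the ratio $O_d((n/k)^{d/2-1})$ for $d$-linear forms. This ratio is proved on the sphere in~\cite{BGG17,JWX26}, and on the hypercube for $k=1$ in~\cite[Appendix~B]{HKPT24}.

\begin{theorem}
Let $d\ge3$ and $1\le k\le n$, and let $f$ be a nonzero $d$-linear form on $D^d$. The canonical relaxation of degree $2k(d-2)+2$ has integrality gap at most $K_G\lceil n/k\rceil^{d/2-1}$ on the hypercube, and at most $(1+(n-1)/k)^{d/2-1}$ on the sphere. A deterministic $n^{O(kd)}$-time rounding attains these ratios, with $K$ in place of $K_G$.
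\end{theorem}

\begin{proof}
Suppose that $r\ge3$ vector variables remain, and that the current pseudo-distribution has positive value and degree $\ell=2k(r-2)+2$. Write the current objective as $\ip{x,q}$, where $x$ is the first remaining variable. The entries of $q$ have degree $r-1\le\ell-2k$, so Lemma~\ref{lem:unbiased}(b) applies to them.

The choice of $b$ in the proof of Theorem~\ref{thm:cube} or Theorem~\ref{thm:sphere} then fixes $x$ to a point of $D$, and leaves a pseudo-distribution $\mu_b$ of degree $\ell-2k$. The value drops by a factor of at most $\sqrt{\lceil n/k\rceil}$ or $\sqrt{1+(n-1)/k}$, respectively. After $d-2$ such steps the objective is bilinear, and Fact~\ref{fact:bilinear} applies.
\end{proof}

\end{document}
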